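\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Asymptotic Avoidance Coupling: The Complete Graph on $n$ Vertices Carries $n-o(n)$ Non-Colliding Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An avoidance coupling of $k$ walkers is a joint distribution under which the walkers move in turn, each follows exactly a simple random walk, and no two ever share a vertex. How large can $k$ be on the complete graph with $n$ vertices? For large $n$, earlier constructions place between $n/4$ and $n/2$ walkers, whereas the best upper bound is $\lceil n-\ln n\rceil$. We construct avoidance couplings of $n-O(n^{2/3})$ walkers, with or without loops. Hence no upper bound $cn$ with $c<1$ holds, which answers a question of Angel, Holroyd, Martin, Wilson, and Winkler. We also study their single-vertex problem, in which $k$ i.i.d.\ Bernoulli($p$) sequences take turns and no two may equal one at the same time. We show that the largest admissible $p$ satisfies $1/p=k+\ln k+O(\sqrt{\ln k})$, so the converse of Bates and Sauermann is tight to second order. The proofs build on the approach of Yu and Tan to coupling product distributions with exact marginals.
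\end{abstract}

\section{Introduction}

Suppose that $k$ walkers move on a graph, one at a time and in a fixed cyclic order. An observer who follows any single walker must see a simple random walk. Can the walks be coupled so that the walkers never collide? This is the \emph{avoidance coupling} problem of Angel, Holroyd, Martin, Wilson, and Winkler \cite{AHMWW}. On the complete graph with loops, each trajectory is an i.i.d.\ uniform sequence, so it is a problem of coupling product distributions. It models transmitters that hop among $n$ frequencies at staggered times, must never interfere, and must each appear memoryless to a jammer. We consider the following two problems from \cite{AHMWW}.

\begin{enumerate}
\item Maximum number of walkers: Let $K_n$ and $K_n^*$ denote the complete graphs on $n$ vertices without and with loops. Angel \emph{et al.} coupled $2^d$ walkers on $K^*_{2^{d+1}}$ and on $K_{2^{d+1}+1}$, and gave Markovian couplings of $\Omega(n/\log n)$ walkers for general $n$. Feldheim \cite{Feldheim} proved monotonicity in $n$ for $K_n$ and deduced that $\lceil n/4\rceil$ walkers can be coupled. In the other direction, Bates and Sauermann \cite{BS} improved the upper bound $n-2$ of \cite{AHMWW} to $\lceil n-\ln n\rceil$. To our knowledge these are the best earlier bounds. They leave open the question, raised in \cite{AHMWW}, of whether the number of walkers is at most $cn$ for some $c<1$.

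\item Bernoulli avoidance: Recording only whether each walker is at one fixed vertex gives $k$ i.i.d.\ Bernoulli sequences, no two of which equal one simultaneously. Angel \emph{et al.} called this a \emph{$1$-avoidance coupling} and asked for the largest possible parameter $p$. Their constructions give $p$ of order $1/k$, with a constant-factor gap to the trivial bound $p\le1/k$. Bates and Sauermann proved that $kp(1+p\ln(1/p))\le1$. Their bound for the complete graph is the case $p=1/n$.
\end{enumerate}

Our starting point is the work of Yu and Tan \cite{YuTan} on couplings of product distributions, which does not consider avoidance. We use two of its ideas. First, product distributions can be coupled by coupling their types and then spreading the mass uniformly over each class \cite[Appendix A]{YuTan}. Second, a scheme with nearly correct marginals can be made exact by a further coupling that acts only on an event of small probability \cite[Theorem 1]{YuTan}. In \cite{YuTan} the desired relation between the sequences is allowed to fail on that event. Here collisions are forbidden with probability one over an infinite horizon. The correction must therefore obey the constraint too, and the number of simultaneous corrections must be bounded in the worst case.

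Several other ingredients have precedents. Partitions of the vertex set into clusters appear in \cite{AHMWW}, and random time-varying relabelings appear in \cite{Feldheim}. Our separate treatment of recently visited locations resembles the square-root oblivious RAM of Goldreich and Ostrovsky \cite{GO}. The repeated runs of walkers in our Bernoulli construction are the configurations for which the counting argument of \cite{BS} is tight.

\subsection{Main Contributions}

\begin{enumerate}
\item We couple $n-O(n^{2/3})$ walkers on $K_n$ and on $K_n^*$. Thus the largest possible fraction of occupied vertices tends to one.
\item We determine the optimal Bernoulli parameter to second order, namely $1/p=k+\ln k+O(\sqrt{\ln k})$. Our contribution is the construction. The matching converse is that of \cite{BS}.
\end{enumerate}

\subsection{Notation}

We write $[a:b]$ for the set of integers from $a$ to $b$. Walkers are indexed by $i\in[1:k]$ and rounds by $t\ge1$. The \emph{visit} of walker $i$ in round $t$ is identified with the integer $s=(t-1)k+i$. It begins at time $s$ and ends at time $s+k$, when the same walker moves again. Two visits $s,s'$ \emph{overlap} if $0<|s-s'|<k$. Thus the visit of walker $j$ in round $t$ overlaps the other visits of round $t$, and it overlaps the visit of walker $i$ in round $t+1$ exactly when $i<j$.

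We identify a binary string with the set of positions of its ones. The i.i.d.\ Bernoulli($p$) distribution is denoted by $\beta_p$, the length being clear from the context. A family of sets is \emph{increasing} if it is closed under taking supersets. All constants in $O(\cdot)$ are absolute.

\subsection{Preliminaries}

We use three standard results. The first follows from the total unimodularity of bipartite incidence matrices and of interval matrices.

\begin{lem}[Rounding with Exact Marginals]\label{lem:round}
\cite[Ch.~19]{Schrijver}
\begin{enumerate}
\item If a finite nonnegative matrix $(w_{ij})$ has row sums equal to $1$ and column sums at most $1$, then there is a random injection $\phi$ from rows to columns with $\PP\{\phi(i)=j\}=w_{ij}$.
\item Let $(J_\alpha)$ be a finite family of nonempty integer intervals with weights $w_\alpha\ge0$ such that $\sum_{\alpha:t\in J_\alpha}w_\alpha\le1$ for all $t$. Then there is a random subfamily of pairwise disjoint intervals that contains the member $\alpha$ with probability $w_\alpha$.
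\end{enumerate}
\end{lem}

\begin{lem}[Monotone Coupling]\label{lem:strassen}
\cite{Strassen} If two distributions on $\{0,1\}^L$ satisfy $\mu(\cU)\ge\nu(\cU)$ for every increasing $\cU$, then there is a coupling of $S\sim\mu$ and $S'\sim\nu$ with $S'\subseteq S$.
\end{lem}

\begin{lem}[Moore--Shannon Inequality]\label{lem:ms}
\cite[Sec.~2.5]{Grimmett} For increasing $\cU\subseteq\{0,1\}^L$ and $0<q<1$,
\[
q(1-q)\frac{d}{dq}\beta_q(\cU)\ge\beta_q(\cU)\bigl(1-\beta_q(\cU)\bigr).
\]
\end{lem}

\section{Avoidance Coupling on the Complete Graph}

A simple random walk on $K_n^*$ moves to a uniformly chosen vertex. On $K_n$ it moves to a uniformly chosen vertex other than its current one. All walks start from the uniform distribution.

\begin{defn}
An \emph{avoidance coupling} of $k$ walkers is a sequence of random vertices $(X_s)_{s\ge1}$ such that $(X_{(t-1)k+i})_{t\ge1}$ is a simple random walk for each $i$, and $X_s\ne X_{s'}$ almost surely whenever $s$ and $s'$ overlap. We denote by $\kappa(n)$ and $\kappa^*(n)$ the largest such $k$ for $K_n$ and $K_n^*$, respectively.
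\end{defn}

Our first main result is the following. Its proof is given in Appendix \ref{app:main}.

\begin{thm}[Maximum Number of Walkers]\label{thm:main}
For all $n\ge2$,
\[
\min\{\kappa(n),\kappa^*(n)\}\ge n-1403\,n^{2/3}.
\]
In particular, $\kappa(n)/n\to1$ and $\kappa^*(n)/n\to1$ as $n\to\infty$.
\end{thm}

\begin{rem}
We have not optimized the constant. The coupling can be sampled round by round, but it uses hidden randomness and is not Markovian.
\end{rem}

We outline the construction. The vertices are divided into cells of size about $n^{1/3}$, which play the role of the type classes in \cite{YuTan}. We first couple the cell sequences of the walkers and then make each position uniform within its cell. The walkers in a cell ride a nearly full ring that turns at a slightly random speed. A walker who has been away from the cell for about $n^{1/3}$ rounds finds the ring in a uniformly random position, and no correction is needed. A walker who returns sooner is given a separately drawn position. The cell sequences are coupled so that each cell receives at most one such return per round. A bounded number of spare vertices per cell then suffices.

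The corrections must not collide with each other. The next lemma lets a walker avoid a random obstacle while keeping an exact marginal. It also caps the conditional probabilities, so that the same lemma applies to the next walker.

\begin{lem}[Capped Coupling]\label{lem:cap}
Let $\nu$ be a distribution on $\ZZ_N$ with $\nu(y)\le3/(2N)$ for all $y$. Let $B$ be a random subset of $\ZZ_N$ such that $|B|\le N/8$ and $\PP\{y\in B\}\le1/4$ for all $y$. Then there is a conditional distribution $W(\cdot|B)$ such that, for all $y$,
\[
W(y|B)\le\frac2N\,1\{y\notin B\}\qquad\text{and}\qquad\EE\,W(y|B)=\nu(y).
\]
\end{lem}

\begin{IEEEproof}
Form a flow network. Join the source to each possible value $B_0$ of $B$ with capacity $\PP\{B=B_0\}$. Join $B_0$ to each $y\notin B_0$ with capacity $\frac2N\PP\{B=B_0\}$, and join $y$ to the sink with capacity $\nu(y)$. A flow of value one defines the required $W$.

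If $S$ is the set of points of $\ZZ_N$ on the sink side of a cut, then the capacity of the cut is at least
\[
1-\nu(S)+\EE\min\Bigl\{1,\frac2N|S\setminus B|\Bigr\}.
\]
If $|S|\le N/2$, the expectation equals $\frac2N\EE|S\setminus B|\ge\frac{3|S|}{2N}$. If $|S|>N/2$, then $|S\setminus B|\ge\frac34|S|$ always, so the expectation is at least $\min\{1,\frac{3|S|}{2N}\}$. In both cases it is at least $\nu(S)$. The max-flow min-cut theorem completes the proof.
\end{IEEEproof}

\section{Bernoulli Avoidance Coupling}

\begin{defn}
A \emph{Bernoulli avoidance coupling} of $k$ walkers with parameter $p$ is a sequence of random bits $(Z_s)_{s\ge1}$ such that $(Z_{(t-1)k+i})_{t\ge1}$ is i.i.d.\ Bernoulli($p$) for each $i$, and $Z_sZ_{s'}=0$ almost surely whenever $s$ and $s'$ overlap. The supremum of such $p$ is denoted by $p^*(k)$. For fixed $k$, the pair $(p,L)$ is \emph{feasible} if such a coupling exists on the rounds $[1:L]$.
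\end{defn}

Replacing ones by zeros never creates a collision. Hence feasibility is preserved when $p$ or $L$ is decreased. The following converse is known.

\begin{lem}[Bates--Sauermann Bound]\label{lem:bs}
\cite{BS} Every Bernoulli avoidance coupling with $0<p<1$ satisfies $kp\,(1+p\ln(1/p))\le1$.
\end{lem}

Our second main result shows that this bound is tight to second order.

\begin{thm}[Optimal Bernoulli Parameter]\label{thm:bern}
As $k\to\infty$,
\[
k+\ln k-o(1)\le\frac1{p^*(k)}\le k+\ln k+O\bigl(\sqrt{\ln k}\bigr).
\]
\end{thm}

\begin{rem}
Consequently, an argument that examines the visits to only one vertex cannot improve the upper bound on $\kappa^*(n)$ beyond $n-\ln n-O(\sqrt{\ln n})$.
\end{rem}

The theorem follows from two propositions, proved in Appendices \ref{app:short} and \ref{app:ext}. The first treats a horizon slightly shorter than $k$. The second lengthens the horizon at a summable cost, by coupling types and then correcting an event of very small probability.

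\begin{prop}[Short Horizon]\label{prop:short}
For all sufficiently large $k$, the pair $(p_0,L_0)$ is feasible, where
\[
\frac1{p_0}=k+\ln k+4\sqrt{\ln k},\qquad L_0=\Bigl\lfloor\frac{k}{4\sqrt{\ln k}}\Bigr\rfloor.
\]
\end{prop}

\begin{prop}[Horizon Extension]\label{prop:ext}
Let $k\ge2^{20}$, $N\ge4$, and $0<p\le1/k$. If $(p,2N)$ is feasible, then so is $\bigl(p\,(1+2/N)^{-2},3N\bigr)$.
\end{prop}

\begin{IEEEproof}[Proof of Theorem \ref{thm:bern}]
Let $k$ be large. Set $N_0=\lfloor L_0/2\rfloor$ and $N_{j+1}=\lfloor3N_j/2\rfloor\ge\frac54N_j$, so that $\sum_j1/N_j\le5/N_0$. By Proposition \ref{prop:short} and repeated use of Proposition \ref{prop:ext}, the parameter $p_\infty:=p_0e^{-20/N_0}$ is feasible for every horizon. Extend these finite couplings by zeros. Any weak limit point, as the horizon grows, is a Bernoulli avoidance coupling. Since $1/N_0=O(\sqrt{\ln k}/k)$,
\[
\frac1{p^*(k)}\le\frac1{p_\infty}=k+\ln k+O\bigl(\sqrt{\ln k}\bigr).
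\]
Conversely, suppose that a coupling exists with parameter $p\ge p_\infty$. Lemma \ref{lem:bs} gives $p\le1/k$ and
\[
\frac1p\ge k+kp\ln\frac1p\ge k+kp_\infty\ln k=k+\ln k-o(1).
\]
\end{IEEEproof}

\section{Conclusion and Future Work}

We determined the first-order asymptotics of avoidance coupling on the complete graph and the second-order asymptotics of its single-vertex version. In terms of frequency hopping, staggered transmitters with exactly memoryless patterns can fill all but a vanishing fraction of the band without interfering.

\subsection{Open Problems}

\begin{enumerate}
\item We have not determined the order of $n-\kappa(n)$ or of $n-\kappa^*(n)$. Both lie between $\ln n-1$ and $O(n^{2/3})$. Theorem \ref{thm:bern} suggests that the order is logarithmic.
\item Can $n-o(n)$ walkers be coupled in a Markovian way?
\item Is $1/p^*(k)-k-\ln k$ bounded?
\end{enumerate}

\appendices

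\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We treat $K_n$ and $K_n^*$ together. Let $M=\lfloor n^{1/3}/2\rfloor$. If $M\le700$, the claimed bound is negative. Assume therefore that $M>700$, and set
\[
m=M-700,\qquad L=2M+2,\qquad\gamma=\frac{M+1}{n-1},\qquad g=\lfloor1/\gamma\rfloor,\qquad k=mg.
\]
Since $g\ge n/(M+1)-2$, we have $n-k\le701n/(M+1)+2M\le1403n^{2/3}$. Since $n\ge8M^3$, we also have
\begin{equation}\label{eq:capacity}
g\gamma\le1,\qquad L(m+1)\gamma\le1.
\end{equation}
Walker $i$ belongs to \emph{group} $\lceil i/g\rceil\in[1:m]$. Partition the vertices into \emph{cells} of size $M$ or $M+1$, which is possible because $n\ge M^2$.

The cell sequence of a simple random walk is a Markov chain with initial distribution $|c|/n$. Its transition probability from $c$ to $c'$ is $|c'|/n$ on $K_n^*$ and $(|c'|-1\{c'=c\})/(n-1)$ on $K_n$. All these probabilities are at most $\gamma$. Given the cell sequence, the walk is generated by the following rule.

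\begin{quote}
(R) Given the earlier vertices, the next vertex is uniform on its cell. The one exception occurs on $K_n$ when the cell is unchanged, and then the next vertex is uniform on the cell with the current vertex removed.
\end{quote}

It suffices to give each walker the correct cell sequence and to realize (R) without collisions.

\subsection{Coupling the Cell Sequences}

We choose the cells round by round, keeping at most $m+1$ walkers in each cell. In round $t$, call a cell \emph{recent} for a walker if the walker was in it during one of the rounds $t-L,\dots,t-1$.

Form a matrix whose rows are the walkers and whose columns are the pairs $(c,a)$, where $c$ is a cell and $a\in[0:m]$. A walker of group $a$ places its prescribed probability of entering $c$ in column $(c,0)$ if $c$ is recent for it, and in column $(c,a)$ otherwise. Each cell is recent for at most $L(m+1)$ walkers. By \eqref{eq:capacity}, all column sums are at most one. We choose the cells of round $t$ by Lemma \ref{lem:round}.1. This preserves the bound $m+1$, and each walker's cell sequence is the required Markov chain.

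A visit assigned to a column $(c,0)$ is a \emph{return}. A visit is \emph{special} if it is a return, or if the same walker is in the same cell in the next round. All other visits are \emph{regular}. A special visit of the second kind is followed by a return to its cell. Hence, in each round, each cell has
\begin{equation}\label{eq:counts}
\text{at most two special visits, and at most one regular visit from each group.}
\end{equation}

From now on we condition on the cell sequences of all walkers in all rounds, and use independent randomness in different cells. Each choice below depends on only finitely many rounds of these sequences. Fix a cell $c$ and identify it with $\ZZ_N$, where $N\in\{M,M+1\}$. All visits below are visits to $c$. Two points of $\ZZ_N$ are \emph{far} if their cyclic distance is at least $4$, so exactly $7$ points are not far from a given point. We assign to each visit $s$ first a nominal position $Y_s$ and then its actual position $X_s$.

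\subsection{Nominal Positions of Special Visits}

Call $s$ \emph{constrained} if the graph is $K_n$ and $s-k$ is also a visit to $c$. In that case both $s-k$ and $s$ are special. Let $\nu_s$ be uniform on $\ZZ_N\setminus\{Y_{s-k}\}$ if $s$ is constrained, and uniform on $\ZZ_N$ otherwise. For an integer $u$, let $\cH_u$ be the $\sigma$-field generated by the $Y_{s'}$ with $s'\le u$ special.

We define $Y_s$ for special $s$, in increasing order, so that
\begin{align}
\PP\{Y_s=y\mid\cH_{s-1}\}&\le2/N,\label{eq:spread}\\
\PP\{Y_s=y\mid\cH_{s-k}\}&=\nu_s(y),\label{eq:exact}
\end{align}
and so that overlapping special visits have far nominal positions.

Suppose that this has been done before $s$. By \eqref{eq:counts}, there are at most three special visits $s'$ with $s-k<s'<s$. Let $B_s$ be the set of points that are not far from at least one of these $Y_{s'}$. Then $|B_s|\le21\le N/8$. Each such $s'$ satisfies $\cH_{s-k}\subseteq\cH_{s'-1}$, so \eqref{eq:spread} gives
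\[
\PP\{y\in B_s\mid\cH_{s-k}\}\le\frac{3\cdot7\cdot2}{N}\le\frac14.
\]
Apply Lemma \ref{lem:cap} to $\nu_s$ and $B_s$ conditionally on $\cH_{s-k}$, and draw $Y_s$ from the resulting $W(\cdot|B_s)$ with fresh randomness. Then $Y_s\notin B_s$, and \eqref{eq:spread} and \eqref{eq:exact} hold.

\subsection{Nominal Positions of Regular Visits}

Let $s$ be a regular visit from group $a$. If $a$ is far from $Y_{s'}$ for every special visit $s'$ that overlaps $s$, whether earlier or later, set $Y_s=a$. Otherwise call $s$ \emph{displaced}. At most six special visits overlap the visits of a given round. By \eqref{eq:counts}, each round therefore has at most $42$ displaced visits.

Process the displaced visits in increasing order. Let $Y_s$ be the smallest point of $[m+4:N-3]$ that is far from the nominal positions of all special visits overlapping $s$ and of all earlier displaced visits overlapping $s$. This excludes at most $7(6+84)=630$ points, and the interval has $N-m-6\ge694$ points. So $Y_s$ exists, and it is far from every point of $[1:m]$. By induction on $s$,
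\begin{equation}\label{eq:meas}
Y_s\text{ is }\cH_{s+k-1}\text{-measurable for every regular visit }s.
\end{equation}

\subsection{Actual Positions}

Divide the rounds into consecutive epochs of length $N$. Let $\theta(0),U_1,U_2,\dots$ be i.i.d.\ uniform on $[0:N-1]$ and independent of all nominal positions. Define $\theta(t)\in\ZZ_N$ by letting $\theta(t)-\theta(t-1)$ equal $2$ in the first $U_e$ rounds of epoch $e$, and $1$ in its other rounds. The total increment over epoch $e$ is $U_e$ modulo $N$. Any $L+1$ consecutive rounds contain a whole epoch. Hence
\begin{equation}\label{eq:fresh}
\theta(t)\text{ is uniform and independent of }\bigl(\theta(t'):1\le t'<t-L\bigr).
\end{equation}

For $u,v\in\ZZ_N$, let $\psi_{u,v}:\ZZ_N\setminus\{u\}\to\ZZ_N\setminus\{v\}$ be the bijection that subtracts one from each point of the arc $u+1,\dots,v$ and fixes all other points. The arc is empty when $u=v$. For a visit $s$ in round $t$, define
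\[
X_s=\begin{cases}
Y_s-\theta(t),&s\text{ not constrained},\\
\psi_{u,v}(Y_s)-\theta(t),\quad u=Y_{s-k},\ v=X_{s-k}+\theta(t),&s\text{ constrained}.
\end{cases}
\]

\subsection{Absence of Collisions}

Visits to different cells cannot collide. Let $s<s'$ be overlapping visits to $c$. They lie in the same round or in consecutive rounds, so $X_s-X_{s'}$ differs from $Y_s-Y_{s'}$ by at most $3$. If either visit is special or displaced, then $Y_s$ and $Y_{s'}$ are far, and hence $X_s\ne X_{s'}$.

Otherwise $Y_s=a$ and $Y_{s'}=a'$, where $a$ and $a'$ are the groups of the two walkers. If the visits lie in the same round, then $a\ne a'$ by \eqref{eq:counts}, and so $X_s\ne X_{s'}$. If they lie in rounds $t$ and $t+1$, then overlap implies $a'\le a$. In this case
\[
X_s-X_{s'}=a-a'+\theta(t+1)-\theta(t)\in[1:m+1],
\]
which is nonzero modulo $N$.

\subsection{Exactness of the Marginals}

Fix a walker and one of its visits $s$ to $c$, in round $t$. Since the cells use independent randomness, it suffices to verify (R) conditionally on the actual positions of this walker's earlier visits to $c$.

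Case 1 ($s$ is regular): The earlier visits lie in rounds before $t-L$. Their actual positions are functions of the nominal positions and of $(\theta(t'):1\le t'<t-L)$. Given all of these, $X_s=Y_s-\theta(t)$ is uniform by \eqref{eq:fresh}.

Case 2 ($s$ is special): Let $s'$ be an earlier visit of the same walker to $c$. If $s'$ is special, then $Y_{s'}$ is $\cH_{s-k}$-measurable because $s'\le s-k$. If $s'$ is regular, then $s'\ne s-k$ by the definition of special visits. Hence $s'\le s-2k$, and $Y_{s'}$ is $\cH_{s-k}$-measurable by \eqref{eq:meas}. The earlier actual positions are therefore determined by $\cH_{s-k}$ and $\theta$. Given these, $Y_s$ has distribution $\nu_s$, by \eqref{eq:exact} and the independence of $\theta$. It follows that $X_s$ is uniform on $\ZZ_N$ if $s$ is not constrained, and uniform on $\ZZ_N\setminus\{X_{s-k}\}$ if it is.

Thus (R) holds, and every walker is a simple random walk.\hfill$\blacksquare$

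\section{Proof of Proposition \ref{prop:short}}\label{app:short}

Write $p=p_0$, $L=L_0$, $\bar k=k+1$, and $\lambda=pL$. Throughout, $k$ is sufficiently large. Then $\bar kp\le1$ and $\lambda\le1/(4\sqrt{\ln k})$. For a set $S$ put $\beta(S)=p^{|S|}(1-p)^{L-|S|}$.

We shall partition $[1:L]$ at random into blank rounds and nonempty \emph{patterns}, so that every nonempty $S$ is a pattern with probability at least $\bar k\beta(S)$. Each pattern is then given to a different walker.

\subsection{Tracks}

A \emph{shape} is a set $A=\{0=x_0<x_1<\dots<x_r\}\subseteq[0:L-1]$ with $r\ge1$. Let $b_x=\max\{1,x-1\}$, and define the \emph{width} of $A$ by $b=\min_{1\le l\le r}b_{x_l-x_{l-1}}$. A \emph{track} is a pair $(A,v)$, with $v\in\ZZ$, for which
\[
I=[v:v+b-1]\cap[1:L-x_r]
\]
is nonempty. We use the following terms for a track.
\begin{itemize}
\item Its \emph{patterns} are the sets $A+u$ with $u\in I$.
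\item Its \emph{laps} are the intervals $I+x_l$, and the laps with $l\ge1$ are its \emph{repeats}.
\item Its \emph{span} is $[\min I:\max I+x_r+1]$, and its \emph{weight} is $\bar k\beta(A)/b$.
\item It is \emph{cut on the left} if $v<1$, and \emph{cut on the right} if $v+b-1>L-x_r$.
\item It is \emph{tight} if $r=1$ and it is not cut on either side.
\end{itemize}
The laps are disjoint. Consecutive laps are separated by at least one round unless $x_l-x_{l-1}=1$, in which case $|I|=1$. The two laps of a tight track are separated by at most one round.

Let $H=\sum_{x=1}^{L-1}1/b_x\le2+\ln L\le\ln k$. Let $\sigma_r$ be the sum of $\bar k\beta(A)/b$ over all shapes with $r+1$ elements. Using $1/b\le\sum_l1/b_{x_l-x_{l-1}}$, we get
\begin{equation}\label{eq:sigma}
\sigma_r\le\bar kp^{r+1}\,rHL^{r-1}\le pH\,r\lambda^{r-1}.
\end{equation}
For a shape with $r=1$, a given integer lies in the span of at most $b+x_1+1\le4b$ tracks. Any shape has at most $2L$ tracks in total. Hence the total weight of the spans that contain a given integer is at most
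\[
4\bar kp^2L+2L\sum_{r\ge2}\sigma_r\le4\lambda+6H\lambda^2<1.
\]
By Lemma \ref{lem:round}.2, we can select a random family of tracks with disjoint spans, each track being selected with probability equal to its weight.

A set $S\subseteq[1:L]$ with $|S|\ge2$ is a translate of a unique shape. It is a pattern of exactly $b$ tracks, and at most one of them is selected. Therefore
\begin{equation}\label{eq:multi}
\PP\{S\text{ is a pattern of a selected track}\}=\bar k\beta(S),\qquad|S|\ge2.
\end{equation}

\subsection{Blank Rounds and Singletons}

Consider a round of $[1:L]$ that lies in no lap of a selected track. Declare it \emph{blank} if it immediately precedes a repeat of a selected track, or if it immediately follows a repeat of a selected track that is not tight. Otherwise make it a singleton pattern.

Fix $t\in[1:L]$. We bound the total weight of the tracks that can make $t$ blank.
\begin{enumerate}
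\item Suppose that $t$ precedes the $l$-th repeat and the track is not cut on the left. Then $A$ and $l$ determine $v$. The total weight is at most $\sum_{r\ge1}r\sigma_r$.
\item Suppose that $t$ precedes a repeat and the track is cut on the left. Then $t\in A$, and each shape has at most $b$ such tracks. The total weight is at most $\sum_{A\ni t}\bar k\beta(A)\le\bar kp^2(1+p)^L\le2p$.
\item Suppose that $t$ follows a repeat and the track is cut on the right. Then the reflected shape $x_r-A$ contains $L+1-t$. As in the preceding case, the total weight is at most $2p$.
\item Suppose that $t$ follows the $l$-th repeat, the track is not cut on the right, and $r\ge2$. Again $A$ and $l$ determine $v$. The total weight is at most $\sum_{r\ge2}r\sigma_r$.
\item In the remaining case, $r=1$, the track is cut only on the left, and $t=\max I+x_1+1$. Since $1\le\max I<b\le x_1$, we have $t/2\le x_1<t$. Also $x_1$ determines $v$, and $b\ge x_1/2\ge t/4$. The total weight is at most $(t/2)\cdot4p/t=2p$.
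\end{enumerate}
Adding these bounds and using \eqref{eq:sigma}, we obtain
\[
\PP\{t\text{ is blank}\}\le pH(1+10\lambda)+6p\le p\bigl(\ln k+3\sqrt{\ln k}\bigr)\le1-\bar kp.
\]
Since $\sum_{S\ni t}\beta(S)=p$, it follows from \eqref{eq:multi} that
\begin{equation}\label{eq:single}
\PP\{\{t\}\text{ is a pattern}\}=1-\PP\{t\text{ is blank}\}-\bar k\bigl(p-\beta(\{t\})\bigr)\ge\bar k\beta(\{t\}).
\end{equation}

\subsection{Assigning the Patterns to Walkers}

Number the patterns $1,2,\dots$ in the order of their first rounds. We claim that if neither $t$ nor $t+1$ is blank, then the number at $t+1$ equals the number at $t$ or exceeds it by one.
\begin{itemize}
\item If neither round lies in a repeat, both are first rounds of patterns, and the number increases by one.
\item If both lie in the same repeat, their patterns begin in consecutive rounds, and the number increases by one.
\item If $t+1$ begins a repeat, then $t$, not being blank, lies in the preceding lap of the same track. Hence $|I|=1$, and both rounds belong to one pattern.
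\item If $t$ ends a repeat and $t+1$ lies in no repeat, then the track is tight, since otherwise $t+1$ would be blank. Any round between its two laps is blank. So no pattern begins strictly between $\max I$ and $t+1$, and the number increases by one.
\end{itemize}
These cases are exhaustive, which proves the claim.

Let $U$ be uniform on $[0:k]$ and independent of the partition. Give the pattern numbered $\ell$ to walker $(\ell+U)\bmod\bar k$, and discard it if this residue is $0$. Set a walker's bit to one exactly in the rounds of its pattern. Each round is used by at most one walker. By the claim, walker $j$ can be followed in the next round only by walker $j$ or $j+1$. So there are no collisions.

There are at most $L\le\bar k$ patterns, so each walker receives at most one. By \eqref{eq:multi} and \eqref{eq:single}, a walker receives $S$ with probability exactly $\beta(S)$ if $|S|\ge2$, and with probability at least $\beta(S)$ if $|S|=1$. Erasing singletons independently with suitable probabilities gives equality for every nonempty $S$, and hence also for the empty set.\hfill$\blacksquare$

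\section{Proof of Proposition \ref{prop:ext}}\label{app:ext}

Let $\rho=1+2/N$, $p_1=p/\rho$, and $p_2=p/\rho^2$. Choose $\tau$ uniformly from $T=[N+1:2N]$, and set all bits of round $\tau$ to zero. Use independent couplings with parameter $p$ on $[1:\tau-1]$ and on $[\tau+1:3N]$. These exist because both intervals are shorter than $2N$. The result has no collisions.

Let $\mu$ be the distribution of one walker's bits. Outside $T$ they are i.i.d.\ Bernoulli($p$) and independent of the bits in $T$. Inside $T$ the number of ones is $\mathrm{Bin}(N-1,p)$, and given this number the string is uniform on its type class.

We first compare types. The ratio of the probability mass functions of $\mathrm{Bin}(N-1,p)$ and $\mathrm{Bin}(N,p_1)$ at $j$ is proportional to $(N-j)\rho_1^{\,j}$, where
\[
\rho_1=\frac{p(1-p_1)}{p_1(1-p)}\ge1+\frac2N.
\]
This ratio is nondecreasing on $0\le j\le N/2$. Hence, after both distributions are conditioned on this range, the first stochastically dominates the second. The domination persists when the conditioning is removed from the first.

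Let $\mathcal E$ be the event that $T$ contains at most $N/2$ ones. Couple the two counts monotonically, and place the ones of both strings along a common uniformly random ordering of $T$. Since also $p\ge p_1$ outside $T$, this shows that $\mu$ dominates $\beta_{p_1}(\cdot\mid\mathcal E)$. Moreover, $\beta_{p_1}(\mathcal E^c)\le2^Np_1^{N/2}\le\epsilon$, where $\epsilon:=(4/k)^{N/2}$. Thus
\begin{equation}\label{eq:dom}
\mu(\cU)\ge\beta_{p_1}(\cU)-\epsilon\qquad\text{for every increasing }\cU.
\end{equation}

We next remove the error $\epsilon$. For $k\ge2^{20}$ and $N\ge4$ we have $2kN(256/k)^{N/2}\le1$, that is,
\begin{equation}\label{eq:eps}
2k\epsilon\le8^{-N}/N.
\end{equation}
With probability $1-k\epsilon$, use the construction above. For each $i$, with probability $\epsilon$, give walker $i$ the all-one string and give every other walker the all-zero string. This mixture has no collisions. Denote its one-walker marginal by $\mu'$.

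Let $\cU$ be increasing, and neither empty nor all of $\{0,1\}^{3N}$. Then $\cU$ contains the all-one string but not the all-zero string. By \eqref{eq:dom},
\[
\mu'(\cU)=(1-k\epsilon)\mu(\cU)+\epsilon\ge(1-k\epsilon)\beta_{p_1}(\cU).
\]
For $q\le1/2$ we have $1-\beta_q(\cU)\ge(1-q)^{3N}\ge8^{-N}$. Lemma \ref{lem:ms} then gives $\frac{d}{dq}\ln\beta_q(\cU)\ge8^{-N}/q$. Integrating from $p_2$ to $p_1$ and using \eqref{eq:eps}, we get
\[
\ln\frac{\beta_{p_1}(\cU)}{\beta_{p_2}(\cU)}\ge8^{-N}\ln\rho\ge\frac{8^{-N}}N\ge2k\epsilon\ge-\ln(1-k\epsilon).
\]
Hence $\mu'(\cU)\ge\beta_{p_2}(\cU)$ for every increasing $\cU$. By Lemma \ref{lem:strassen}, each walker can erase some of its ones so that its string has distribution exactly $\beta_{p_2}$. Erasing creates no collisions, so $(p_2,3N)$ is feasible.\hfill$\blacksquare$

\end{document}
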